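\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{celllem}{Cell Lemma}
\newtheorem*{stairlem}{Staircase Lemma}

\newcommand{\pargr}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\tO}{\widetilde O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\fmw}{fmw}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\exit}{exit}

\title{Tight Certificate Bounds for Evaluating\\ Joins over Indexed Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An index on a relation exposes \emph{gap boxes}, regions that contain no tuple, and a join consists of the points that avoid all gap boxes. The difficulty of an instance is measured by the size $c$ of its smallest \emph{certificate}, a set of gap boxes that covers everything except the $Z$ output tuples. For a query with $n$ attributes and treewidth $\tw$, the best known general bound is $\tO(c^{\min(\tw+1,\,n/2)}+Z)$. It is obtained by geometric resolution, and it was known to be optimal for that method on forests and cliques. We determine the optimal exponent for every query. It is a half-integer $w$, which we call the \emph{fractional matching width} of the query graph. We give a deterministic algorithm that runs in $\tO(c^w+Z)$ time. Its exponent never exceeds the previous one and is half as large on some queries. We also prove, for every query, that geometric resolution refutes every empty instance in $\tO(c^w)$ steps and needs $c^{w-o(1)}$ steps on some of them. The same exponent is optimal for monotone circuits that solve the weighted counting version of the problem.
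\end{abstract}

\section{Introduction}

The running time of a join algorithm is usually bounded in terms of the sizes of the input relations. A database, however, keeps its relations in search structures, and these often allow a join to be computed after reading a small part of the data. For intersections of sorted sets, Demaine, L\'opez-Ortiz, and Munro~\cite{DLM00} and Barbay and Kenyon~\cite{BK08} captured this effect by comparing an algorithm with the shortest proof of its answer. Ngo, Nguyen, R\'e, and Rudra~\cite{NNRR14} extended the comparison to joins with their Minesweeper algorithm. Abo Khamis, Ngo, R\'e, and Rudra~\cite{ANRR16} then gave it a geometric form that applies to general indexes, and this is the model we study.

\pargr{Gap Boxes.}
Think of a potential answer to a query with $n$ attributes as a point in $n$-dimensional space. Two consecutive keys of a B-tree, or an empty cell of a $k$-d tree, describe an axis-parallel box in which one relation has no tuple. Extended over the attributes that the relation does not use, this \emph{gap box} contains no answer. The join is the set of points that lie in no gap box. An algorithm learns about gap boxes by \emph{probing} a point and receiving the boxes that contain it.

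\pargr{Certificates.}
A \emph{certificate} is a set of gap boxes whose union equals the union of all of them. Let $c$ be the size of a smallest certificate, and let $Z$ be the number of answers. An algorithm that rules out points by means of gap boxes must see at least $c$ boxes and report $Z$ points. The value of $c$ depends strongly on the data. It can be constant when two large relations have separated key ranges, and it can be as large as the input when their keys interleave.

\pargr{The Exponent Problem.}
Even when a certificate is at hand, working out what it covers takes time. The Tetris algorithms of~\cite{ANRR16} do this by \emph{geometric resolution}, which infers a new empty box from two adjacent ones. They run in $\tO(c^{\tw+1}+Z)$ and $\tO(c^{n/2}+Z)$ time, and in $\tO(c+Z)$ time when the query graph is a forest. The same paper shows that $n/2$ is optimal for geometric resolution on cliques. It shows that $\tw+1$ can be necessary only under the restriction that attributes are resolved in a fixed order. That the treewidth exponent is not always optimal had already been pointed out in~\cite{NNRR14}. These results leave open the basic question of the model: what is the right exponent of $c$ for a given query?

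\pargr{Our Results.}
We answer this question for geometric resolution and give an algorithm with the resulting exponent. Arrange the attributes as the leaves of a binary tree. Each internal node splits the attributes into three parts, and its cost is the fractional matching number of the edges that run between different parts. The \emph{fractional matching width} $w$ is the largest cost of a node in the best tree. For every query we prove the following.
\begin{itemize}
\item The join can be computed deterministically in $\tO(c^w+Z)$ time, and every empty join has a geometric resolution refutation with $\tO(c^w)$ steps (Theorem~\ref{upper}).
\item Some empty joins need $c^{w-o(1)}$ resolution steps, in any order (Theorem~\ref{reslower}). For cyclic queries over binary relations, this holds even with the best possible index (Theorem~\ref{anyindex}).
\item The weighted counting problem for $M$ boxes has monotone circuits of size $\tO(M^w)$, and this is optimal up to logarithmic factors (Proposition~\ref{circuit} and Theorem~\ref{monlower}).
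\end{itemize}
The following table gives some values, which are derived in Section~\ref{particular}. In a chain, consecutive cliques share one attribute.
\begin{center}
\begin{tabular}{lcc}
Query graph & Exponent in~\cite{ANRR16} & $w$\\ \hline
forest & $1$ & $1$\\
clique on $n$ attributes & $n/2$ & $n/2$\\
cycle of length $5$ & $5/2$ & $2$\\
cycle of length at least $6$ & $3$ & $2$\\
long chain of triangles & $3$ & $3/2$\\
long chain of $r$-cliques, $r\ge3$ & $r$ & $r/2$
\end{tabular}
\end{center}
For every $k\ge2$ we also exhibit a query of treewidth $k$ with $w=k+1$. Thus no better bound in terms of treewidth alone holds for unrestricted geometric resolution. Our lower bounds are unconditional, but they concern the two models just named. They do not exclude faster algorithms of other kinds, such as those based on fast matrix multiplication.

\pargr{Related Work.}
Alway, Blais, and Salihoglu~\cite{ABS21} construct indexes and domain orderings with small certificates and then run Tetris. Our algorithm can replace Tetris in their results. Minesweeper~\cite{NNRR14} assumes that all indexes follow one attribute order, and under that assumption some queries have exponents smaller than $w$. Conjunctive queries with negation~\cite{FK26} pose a related covering problem, in which cost is measured against the size of the input.

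When all boxes are given explicitly, computing the volume of their union is Klee's measure problem. Overmars and Yap~\cite{OY91} and Chan~\cite{Cha13} solve it with exponent $n/2$. Each of our space partitions is an unbalanced version of the Overmars--Yap partition, and our contribution is to move gradually from one such partition to another along a tree. The lower bounds of K\"unnemann~\cite{Kun22} and of Gorbachev and K\"unnemann~\cite{GK23} for Klee's problem trade a long prefix of one coordinate against a short prefix of another. Our hard instances use the same trade.

Our width is a variant of Vatshelle's maximum matching width~\cite{Vat12}, which uses integral matchings across two-way cuts. Jeong, S\ae ther, and Telle~\cite{JST15} showed that the minimum vertex covers of those cuts can be chosen consistently, and Proposition~\ref{nested} is a fractional three-way analogue of their result. The outer loop of our algorithm is a deterministic relative of Clarkson's iterated sampling~\cite{Cla95}. The resolution lower bound combines Tseitin's parity formulas~\cite{Tse68}, their connection with graph searching~\cite{GTT20}, and Haken's bottleneck counting~\cite{Hak85}. The circuit lower bound follows the parse-tree method of Jerrum and Snir~\cite{JS82}, as applied to treewidth by Komarath, Pandey, and Rahul~\cite{KPR20}.

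\section{Problem Statement}

We follow~\cite{ANRR16}. Fix a natural join query with attribute set $V=\{1,\dots,n\}$, where $n\ge2$. Its \emph{graph} $G=(V,E)$ has an edge between any two attributes that occur together in a relation. Relations may have any arity. Attribute values are $L$-bit strings, and $\Omega$ denotes the set of all $2^{nL}$ \emph{points} $x=(x_v)_{v\in V}$. Constants may depend on the query, and $\tO$ hides factors polynomial in $L$.

A \emph{box} is a tuple $b=(b_v)_{v\in V}$ of bit strings of length at most $L$. We identify it with the set of points $x$ such that each $b_v$ is a prefix of $x_v$. In particular, $\Omega$ is the box whose strings are all empty. Any product of intervals is a union of $\tO(1)$ boxes, and any point or box is contained in at most $(L+1)^n$ boxes. The \emph{support} of $b$ is the set of attributes $v$ for which $b_v$ is nonempty. A box is \emph{legal} if the attributes in its support are pairwise adjacent in $G$.

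A \emph{gap box} of a relation $R$ is a box that is supported on attributes of $R$ and has no point whose projection is in $R$. Every gap box is legal. An \emph{index} $\cB$ is a set of gap boxes which, for each relation $R$, includes gap boxes of $R$ covering all points whose projection is not in $R$. A \emph{probe} at a point returns all boxes of $\cB$ that contain it, in $\tO(1)$ time.

\medskip\noindent\textbf{Problem Indexed-Join.}
\emph{Given probe access to an index $\cB$, list the points that lie in no box of $\cB$.}
\medskip

We write $Z$ for the number of these points and $c$ for the least size of a subset of $\cB$ with the same union as $\cB$. The algorithm knows neither number.

Suppose that boxes $b$ and $b'$ have $b_v=\sigma0$ and $b'_v=\sigma1$ for some attribute $v$ and string $\sigma$, and that at every other attribute one of their two strings is a prefix of the other. Their \emph{resolvent} has $\sigma$ at $v$ and the longer of the two strings elsewhere. It is contained in $b\cup b'$. A \emph{refutation} of $\cB$ derives $\Omega$ from the boxes of $\cB$ by forming resolvents, and each resolvent counts as one \emph{step}. Derived boxes may be reused.

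A \emph{cover} of an edge set $F\subseteq E$ is a vector $t\in[0,1]^V$ with $t_u+t_v\ge1$ for all $uv\in F$. Its weight is $|t|=\sum_vt_v$, and $\tau(F)$ denotes the least weight of a cover. By linear programming duality, $\tau(F)$ is the fractional matching number of $F$. Every vertex of the polytope of covers has entries in $\{0,\frac12,1\}$~\cite{NT74}. For $A\subseteq V$, let $\delta(A)$ be the set of edges with exactly one end in $A$.

\begin{definition}
A \emph{hierarchy} is a rooted tree whose leaves are the attributes and whose internal nodes have two children. We identify a node with the set of leaves below it. For an internal node $A$ with children $A_1$ and $A_2$, let $F_A$ be the set of edges whose ends lie in two different sets among $A_1$, $A_2$, and $V\setminus A$. The \emph{width} of the hierarchy is the maximum of $1$ and the numbers $\tau(F_A)$. The \emph{fractional matching width} $\fmw(G)$ is the least width of a hierarchy.
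\end{definition}

Throughout, $w=\fmw(G)$. Because the query is fixed, an optimal hierarchy can be found by exhaustive search.

\section{Indexed-Join: Algorithm and Analysis}

\subsection{Main Idea}

Consider the points not covered by the gap boxes found so far. Apart from the answers, these points are covered by the $c$ boxes of a certificate. Certificate boxes that each hold less than a $1/(2c)$ fraction of the points account for at most half of them. It therefore suffices to find, repeatedly, all boxes that hold a larger fraction. This reduces the join to counting uncovered points for $\tO(c)$ explicit boxes.

To count for $M$ explicit boxes, we cut space into cells, dividing attribute $v$ into roughly $M^{t_v}$ parts. If $t_u+t_v\ge1$, the cuts can be placed so that, inside a cell, no box constrains both $u$ and $v$. A cover of $F_A$ thus gives $\tO(M^w)$ cells, in each of which the problem falls into three independent pieces. The difficulty is that neighboring nodes of the hierarchy use different covers, and the overlay of their partitions may be much too large. We avoid the overlay by following the line segment between the two covers in $O(\log M)$ short steps. Every point of this segment has weight at most $w$ and covers the cut that the two nodes share.

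\subsection{Algorithm Description and Correctness}

The following procedure takes a guess $k$ for $c$ and maintains a set $\cK$ of known gap boxes. Let $U$ denote the set of points that lie in no box of $\cK$. A legal box $b$ is \emph{heavy} if $|b\cap U|\ge|U|/(2k)$.

\begin{tabbing}
\textsc{join}$(k)$\\[3pt]
1. \= $\cK\gets\emptyset$\\
2. \> Repeat $nL+1$ times:\\
\> 3. If $U$ is empty, return the empty set\\
\> 4. Find all heavy boxes\\
\> 5. Probe one point of each of them, and add the returned boxes to $\cK$\\
6. \> Probe every point of $U$, and return those for which no box is found
\end{tabbing}

The full algorithm interleaves the executions of \textsc{join}$(k)$ for $k=1,2,4,\dots,2^{nL}$, giving them equal time, and outputs the first result returned. Since $\cK\subseteq\cB$, the set $U$ always contains every answer. Hence each execution returns the correct result, whatever its guess.

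\begin{proposition}\label{rounds}
In each round of \textsc{join}$(k)$ there are $\tO(k)$ heavy boxes, and $|\cK|=\tO(k)$ throughout. If $k\ge c$, then $|U|\le2Z$ at line~6.
\end{proposition}
\begin{proof}
Each point of $U$ lies in $(L+1)^n$ boxes, so at most $2k(L+1)^n$ boxes are heavy. Each probe returns $\tO(1)$ boxes, which gives the bound on $|\cK|$.

Now let $k\ge c$ and fix a smallest certificate. If one of its boxes is heavy, line~5 probes a point of that box and so adds it to $\cK$. Its other boxes together contain at most $c\,|U|/(2k)\le|U|/2$ points of $U$. The uncovered set $U'$ after the round therefore satisfies $|U'|\le Z+|U|/2$, that is, $|U'|-2Z\le(|U|-2Z)/2$. Initially $|U|=2^{nL}$, so after $nL+1$ rounds the integer $|U|-2Z$ is at most $1/2$.
\end{proof}

It remains to implement lines 3, 4, and 6. Let $\cA$ be any set of at most $M$ legal boxes, where $M\ge1$. Give each $b\in\cA$ a variable $y_b$, and define the \emph{box polynomial}
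\[
P_\cA=\sum_{x\in\Omega}\ \prod_{b\in\cA:\;x\in b}y_b .
\]
Its value at $y=0$ is the number of points that $\cA$ leaves uncovered. The next four subsections construct a circuit of size $\tO(M^w)$ for $P_\cA$.

\subsection{Cell Lemma}

For boxes $\Delta'\subseteq\Delta$, let $Y(\Delta,\Delta')$ be the product of $y_b$ over all $b\in\cA$ that contain $\Delta'$ but do not contain $\Delta$. For $A\subseteq V$, an \emph{$A$-assignment in $\Delta$} gives each $v\in A$ an $L$-bit value $x_v$ that extends $\Delta_v$. Let $\Delta[x]$ be the box obtained by replacing $\Delta_v$ with $x_v$ for each $v\in A$, and define
\[
f_A(\Delta)=\sum_xY(\Delta,\Delta[x]),
\]
where $x$ ranges over the $A$-assignments in $\Delta$. Then $P_\cA$ equals $f_V(\Omega)$, multiplied by $y_\Omega$ if $\Omega\in\cA$.

\begin{definition}
A box $b$ \emph{cuts} $\Delta$ \emph{at} $v$ if $b\cap\Delta\ne\emptyset$ and $\Delta_v$ is a proper prefix of $b_v$. The box $\Delta$ \emph{separates} an edge set $F$ if no box of $\cA$ cuts $\Delta$ at both ends of an edge of $F$.
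\end{definition}

\begin{celllem}
Let $\Delta$ be a box and let $A\subseteq V$.
\begin{enumerate}
\item[(1)] If $\Delta$ is partitioned into boxes $\Delta'$ that agree with $\Delta$ outside $A$, then
$f_A(\Delta)=\sum_{\Delta'}Y(\Delta,\Delta')f_A(\Delta')$.
\item[(2)] If a box $\Delta'\supseteq\Delta$ agrees with $\Delta$ on $A$ and separates $\delta(A)$, then $f_A(\Delta)=f_A(\Delta')$.
\item[(3)] If $A$ is the disjoint union of $A_1$ and $A_2$, and $\Delta$ separates the edges between $A_1$ and $A_2$, then $f_A(\Delta)=f_{A_1}(\Delta)f_{A_2}(\Delta)$.
\end{enumerate}
Each identity holds term by term, that is, separately for each $A$-assignment.
\end{celllem}
\begin{proof}
The variable $y_b$ occurs in $Y(\Delta,\Delta[x])$ exactly when the attributes at which $b$ cuts $\Delta$ form a nonempty subset of $A$ and $b_v$ is a prefix of $x_v$ at each of them. Also, the attributes at which $b$ cuts any box lie in the support of $b$, so they are pairwise adjacent.

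(1) Each assignment $x$ belongs to exactly one piece $\Delta'$. For that piece, $\Delta[x]=\Delta'[x]$ and $Y(\Delta,\Delta[x])=Y(\Delta,\Delta')\,Y(\Delta',\Delta'[x])$.

(2) The two boxes have the same $A$-assignments. If $y_b$ occurs in $Y(\Delta',\Delta'[x])$, then $b$ contains $\Delta[x]$ and cuts $\Delta'$ at some $v\in A$. Since $\Delta_v=\Delta'_v$, it does not contain $\Delta$, so $y_b$ occurs in $Y(\Delta,\Delta[x])$. Conversely, if $y_b$ occurs in $Y(\Delta,\Delta[x])$, then $b$ cuts $\Delta$, and hence $\Delta'$, at some $v\in A$. Because $\Delta'$ separates $\delta(A)$, the box $b$ cuts $\Delta'$ at no attribute outside $A$. Thus $b$ contains $\Delta'[x]$ but not $\Delta'$.

(3) If $b$ cuts $\Delta$ only within $A$, then it does so only within $A_1$ or only within $A_2$. Writing $x=(x^1,x^2)$, we get $Y(\Delta,\Delta[x])=Y(\Delta,\Delta[x^1])\,Y(\Delta,\Delta[x^2])$.
\end{proof}

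\subsection{Nested Covers}

The Cell Lemma lets us refine a box inside $A$ and coarsen it outside $A$. We need covers that change in these directions as we descend the hierarchy.

Fix a hierarchy of width $w$. Order vectors $t$ by comparing $(|t|,t_1,\dots,t_n)$ lexicographically. For an internal node $A$, let $t^A$ be the least cover of $F_A$ in this order. It has weight at most $w$, and it is half-integral because it is a vertex of the polytope of covers. For a leaf $A=\{v\}$, put $F_A=\delta(A)$ and let $t^A$ be $1$ at $v$ and $0$ elsewhere.

\begin{proposition}\label{nested}
Let $A$ be a child of $D$. Then $t^A_v\ge t^D_v$ for $v\in A$, and $t^A_v\le t^D_v$ for $v\notin A$.
\end{proposition}
\begin{proof}
This is immediate for a leaf. Otherwise write $t=t^A$ and $s=t^D$. Let $t'$ equal $\max(s,t)$ on $A$ and $\min(s,t)$ outside $A$, and let $s'=s+t-t'$.

Both $s$ and $t$ cover $\delta(A)$. For $uv\in\delta(A)$, the sum $\max(s_u,t_u)+\min(s_v,t_v)$ is at least one of $s_u+s_v$ and $t_u+t_v$, so $t'$ and $s'$ also cover $\delta(A)$. The other edges of $F_A$ lie inside $A$, where $t'\ge t$. The other edges of $F_D$ lie outside $A$, where $s'\ge s$. Hence $t'$ covers $F_A$ and $s'$ covers $F_D$. By minimality, $t'$ is at least $t$ and $s'$ is at least $s$ in our order. The order is compatible with addition and $t'+s'=t+s$, so $t'=t$.
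\end{proof}

\subsection{Partitions}

Let $m$ be the least even integer with $2^m>M$, so that $2^m\le4M$. For a string $\sigma$ and an integer $0\le i\le m$, define
\[
\cA_v(\sigma)=\{b\in\cA:\sigma\text{ is a proper prefix of }b_v\},\qquad
H_v(i)=\{\sigma:|\cA_v(\sigma)|\ge2^{m-i}\}.
\]
The set $H_v(i)$ is closed under taking prefixes, grows with $i$, and is empty for $i=0$. Its strings have length less than $L$. For strings of a given length the sets $\cA_v(\sigma)$ are disjoint, so $|H_v(i)|\le L2^i$. All nonempty sets of both kinds can be stored in dictionaries in $\tO(M)$ time.

Let $S$ be a prefix-closed set of strings of length less than $L$. For an $L$-bit value $z$, let $\exit(z,S)$ be the shortest prefix of $z$ that is not in $S$. There are $|S|+1$ possible results, and they partition the $L$-bit values.

\begin{definition}
A \emph{stage} is a pair $(j,F)$, where $j\in\{0,\dots,m\}^V$ and $F\subseteq E$, such that $j_u+j_v\ge m$ for all $uv\in F$. For a point $x$, put $\sigma_u(x)=\exit(x_u,H_u(j_u))$ and
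\[
S_v(x)=H_v(j_v)\ \cup\bigcup_{u<v,\ uv\in F}\ \bigcup_{b\in\cA_u(\sigma_u(x))}\{\text{proper prefixes of }b_v\}.
\]
The \emph{cell} of $x$ is the box $\Delta(x)$ with $\Delta(x)_v=\exit(x_v,S_v(x))$.
\end{definition}

\begin{proposition}\label{partition}
The cells of a stage $(j,F)$ partition $\Omega$, and each of them separates $F$. If $(j',F')$ is a stage with $|j_v-j'_v|\le2$ for all $v$, then the nonempty intersections of a cell of $(j,F)$ with a cell of $(j',F')$ can be listed in $\tO(2^{|j|})$ time.
\end{proposition}
\begin{proof}
Since $S_u(x)\supseteq H_u(j_u)$, the string $\Delta(x)_u$ determines $\sigma_u(x)$. So $S_v(x)$ is determined by the strings $\Delta(x)_u$ with $u<v$. Every point of $\Delta(x)$ therefore has the same sets $S_v$ and the same cell as $x$, and the cells form a partition.

Let $uv\in F$ with $u<v$, and suppose that $b\in\cA$ cuts $\Delta(x)$ at $u$. Then $b\in\cA_u(\sigma_u(x))$, so all proper prefixes of $b_v$ are in $S_v(x)$. As $\Delta(x)_v\notin S_v(x)$, the box $b$ does not cut $\Delta(x)$ at $v$.

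For $uv\in F$ we have $|\cA_u(\sigma_u(x))|<2^{m-j_u}\le2^{j_v}$. Hence $|S_v(x)|\le nL2^{j_v}$, and likewise for the sets $S'_v(x)$ of the second stage. The intersection of the two cells of $x$ has the string $\exit(x_v,S_v(x)\cup S'_v(x))$ at $v$. We list the intersections by choosing these strings for $v=1,\dots,n$ in turn. Given the earlier choices, the set $S_v\cup S'_v$ and its $\tO(2^{j_v})$ exits can be computed in $\tO(2^{j_v})$ time. The product of these bounds is $\tO(2^{|j|})$.
\end{proof}

The definition also gives three monotonicity properties. For fixed $x$, the set $S_v(x)$ can only grow when $j_v$ increases, when $j_u$ decreases for an $F$-neighbor $u$ of $v$, or when an edge at $v$ is added to $F$. It depends on no other part of the stage.

\subsection{The Circuit}

We associate a sequence of stages with each node $A$ of the hierarchy. If $A$ has a parent $D$, put $s=t^D$ and $F=F_D$. If $A$ is the root, put $s=0$ and $F=\emptyset$. Let $j^i=ms+2i(t^A-s)$ for $0\le i\le m/2$. The sequence is
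\begin{equation}\label{sequence}
(ms,F),\quad(j^0,\delta(A)),\ (j^1,\delta(A)),\ \dots,\ (j^{m/2},\delta(A)),\quad(mt^A,F_A).
\end{equation}
These vectors are integral, and consecutive ones differ by at most $2$ in each entry. Each $j^i/m$ is a convex combination of $s$ and $t^A$, so it covers $\delta(A)$ and has weight at most $w$. Thus every pair in~\eqref{sequence} is a stage, and $2^{|j|}\le2^{mw}=O(M^w)$ for each of them.

\begin{proposition}\label{step}
Let $\Delta$ be a cell of a stage of~\eqref{sequence} other than the last. Then
\begin{equation}\label{recurrence}
f_A(\Delta)=\sum_{\Delta'}Y(\Delta,\Delta\cap\Delta')\,f_A(\Delta'),
\end{equation}
where $\Delta'$ ranges over the cells of the next stage that meet $\Delta$.
\end{proposition}
\begin{proof}
We claim that from one stage to the next, $S_v(x)$ can only grow for $v\in A$ and can only shrink for $v\notin A$. The first transition deletes edges with both ends outside $A$, and the last adds edges with both ends inside $A$. In every other transition the edge set is $\delta(A)$, so all neighbors of $v$ lie on the opposite side of the cut. By Proposition~\ref{nested} (or trivially, at the root), $j$ can only increase on $A$ and only decrease outside $A$. The claim follows from the monotonicity properties.

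Consequently $\Delta\cap\Delta'$ agrees with $\Delta$ outside $A$ and with $\Delta'$ on $A$. Every edge set in~\eqref{sequence} contains $\delta(A)$, so $\Delta'$ separates $\delta(A)$. Part~(1) of the Cell Lemma expands $f_A(\Delta)$ over the pieces $\Delta\cap\Delta'$, and part~(2) gives $f_A(\Delta\cap\Delta')=f_A(\Delta')$.
\end{proof}

A \emph{monotone circuit} has variables and nonnegative constants as inputs, and two-input additions and multiplications as gates.

\begin{proposition}\label{circuit}
A monotone circuit of size $\tO(M^w)$ for $P_\cA$ can be constructed in $\tO(M^w)$ time.
\end{proposition}
\begin{proof}
We compute $f_A(\Delta)$ for every node $A$ and every cell $\Delta$ of a stage of $A$, working up the hierarchy and backwards through each sequence. Let $\Delta$ be a cell of the last stage of $A$. If $A=\{v\}$, then $j_v=m$, so $\cA_v(\Delta_v)$ is empty and no box cuts $\Delta$ at $v$. Hence
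\begin{equation}\label{leaf}
f_A(\Delta)=2^{L-|\Delta_v|},
\end{equation}
where $|\Delta_v|$ is the length of $\Delta_v$. If $A$ has children $A_1$ and $A_2$, then $\Delta$ separates $F_A$, and part~(3) of the Cell Lemma gives
\begin{equation}\label{product}
f_A(\Delta)=f_{A_1}(\Delta)\,f_{A_2}(\Delta).
\end{equation}
Both factors are available, because the last stage of $A$ is the first stage of each child. The earlier stages of $A$ are handled by~\eqref{recurrence}. The first stage of the root has the single cell $\Omega$, so we end with $f_V(\Omega)$ and thus with $P_\cA$.

There are $O(m)=\tO(1)$ stages in all. By Proposition~\ref{partition}, the sums~\eqref{recurrence} for one stage have $\tO(M^w)$ terms altogether. Each coefficient $Y$ is a product of $\tO(1)$ variables, which we find by looking up the boxes that contain $\Delta\cap\Delta'$.
\end{proof}

\subsection{Using the Circuit}

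\begin{proposition}\label{list}
After $\tO(M^w)$ preprocessing, the points that lie in no box of $\cA$ can be counted, and they can be listed in $\tO(1)$ time each.
\end{proposition}
\begin{proof}
If $\Omega\in\cA$, there are none. Otherwise set all variables to $0$. Then $f_A(\Delta)$ counts the assignments $x$ for which $Y(\Delta,\Delta[x])$ is the empty product, and for $f_V(\Omega)$ these are the required points. Since the identities hold term by term, \eqref{recurrence} expresses such a set of assignments as a disjoint union, \eqref{product} as a Cartesian product, and \eqref{leaf} as an interval of values. Delete all terms of value zero and enumerate by backtracking. No branch is a dead end, and each point is specified by $\tO(1)$ choices.
\end{proof}

\begin{proposition}\label{heavy}
Line~4 of \textsc{join}$(k)$ can be executed in $\tO(k^w)$ time.
\end{proposition}
\begin{proof}
We find the heavy boxes in order of total length $\sum_v|b_v|$, starting with $\Omega$. Deleting the last bit of a nonempty string of a heavy box leaves a heavy box. So the candidates of each total length are the legal boxes obtained by appending a bit to a heavy box of the previous length. By Proposition~\ref{rounds}, there are $\tO(k)$ candidates.

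Let $\cA$ consist of $\cK$ and the candidates. Set $y_b=0$ for $b\in\cK$ and $y_b=1$ otherwise. A candidate in $\cK$ misses $U$. For any other candidate $b$, the value of $\partial P_\cA/\partial y_b$ is $|b\cap U|$. Reverse-mode differentiation~\cite{BS83} evaluates all first partial derivatives of a circuit with a number of additions and multiplications linear in its size. The results are at most $2^{nL}$, so we may compute modulo $2^{nL+1}$. By Proposition~\ref{circuit}, each of the $nL$ lengths takes $\tO(k^w)$ time.
\end{proof}

\begin{proposition}\label{refute}
If $\cA$ covers $\Omega$, then a refutation of $\cA$ with $\tO(M^w)$ steps can be constructed in $\tO(M^w)$ time.
\end{proposition}
\begin{proof}
Call a box \emph{settled} if it is contained in a box of $\cA$ or in a derived box. Suppose that the two halves of $\Delta$ along an attribute $v$ are contained in such boxes $b$ and $b'$. If neither contains $\Delta$, then $\{b_v,b'_v\}=\{\Delta_v0,\Delta_v1\}$, and their other strings are prefixes of those of $\Delta$. Their resolvent then contains $\Delta$. So a box with two settled halves can be settled in at most one step.

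Assume $\Omega\notin\cA$ and set all variables to $0$. We settle every cell $\Delta$ with $f_A(\Delta)=0$, in the order in which the circuit computes these values. Equation~\eqref{leaf} never gives zero. If~\eqref{product} gives zero, then $\Delta$ was already settled for a child. If~\eqref{recurrence} gives zero, then each piece $\Delta\cap\Delta'$ lies in a box of $\cA$ or in a settled cell $\Delta'$. The pieces arise from $\Delta$ by repeated halving: for $v=1,\dots,n$ in turn, halve along $v$ as long as the string at $v$ is in $S_v\cup S'_v$. Hence $\Delta$ can be settled with fewer steps than it has pieces. Finally, $f_V(\Omega)=0$, so $\Omega$ is derived.
\end{proof}

\subsection{Analysis Conclusion}

\begin{theorem}\label{upper}
For every query with fractional matching width $w$, Indexed-Join can be solved deterministically in $\tO(c^w+Z)$ time. If $Z=0$, a refutation with $\tO(c^w)$ steps can be found in the same time.
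\end{theorem}
\begin{proof}
Since $c\le2^{nL}$, one of the guesses satisfies $c\le k\le\max(1,2c)$. By Propositions~\ref{rounds}, \ref{list}, and~\ref{heavy}, that execution spends $\tO(k^w)$ time on each of its $nL+1$ rounds and $\tO(k^w+Z)$ time on line~6. Interleaving costs a factor of $nL+1$.

If $Z=0$, that execution ends with a set $\cK$ of $\tO(c)$ boxes that covers $\Omega$. To obtain a refutation, let every execution whose set $\cK$ covers $\Omega$ continue with Proposition~\ref{refute}, and take the first refutation completed.
\end{proof}

\section{Lower Bounds}

\subsection{Staircase Lemma}

Suppose that each value consists of $g$ digits. With slightly more boxes than there are values, we can impose any condition on the first $i$ digits of $x_u$ and the first $g+1-i$ digits of $x_v$. The following graph records which digits can interact in this way.

\begin{definition}
The \emph{staircase graph} $G_g$ has vertex set $V\times\{1,\dots,g\}$. The $g$ vertices of each attribute form a clique. For $uv\in E$, the vertices $(u,i)$ and $(v,i')$ are adjacent when $i+i'\le g+1$.
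\end{definition}

\begin{stairlem}
For every $g\ge1$, we have $\tw(G_g)+1\ge g\cdot\fmw(G)$.
\end{stairlem}
\begin{proof}
Take a rooted tree decomposition of $G_g$ with bags of size at most $k=\tw(G_g)+1$. The clique of each attribute $v$ lies in some bag, so $k\ge g$. Attach to that bag a new leaf, labeled $v$, whose bag is this clique. By duplicating bags, arrange that every node has at most two children. Deleting the subtrees without labeled leaves and suppressing nodes with one child gives a hierarchy.

An internal node $A$ of the hierarchy comes from a node $p$ of the decomposition. The leaves of its three parts lie in different components of the tree with $p$ removed. Let $j_v$ be the largest integer such that $(v,1),\dots,(v,j_v)$ are all in the bag of $p$. Suppose that $uv\in F_A$ and $j_u+j_v<g$. Then $(u,j_u+1)$ and $(v,j_v+1)$ are adjacent, and neither is in the bag of $p$. The first occurs only in the component containing leaf $u$, and the second only in the component containing leaf $v$. So they share no bag, a contradiction. Hence $j/g$ covers $F_A$, and $\tau(F_A)\le k/g$.
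\end{proof}

\subsection{Lower Bound for Geometric Resolution}

We use the following form of a theorem of Seymour and Thomas~\cite{ST93}. If a graph $H$ has treewidth at least $k-1$, then one can assign to every set $X$ of fewer than $k$ vertices a component $\beta(X)$ of $H-X$, so that $X\subseteq X'$ implies $\beta(X')\subseteq\beta(X)$.

\begin{theorem}\label{reslower}
For every query with fractional matching width $w$, there are instances with $Z=0$, arbitrarily large $c$, and $L=O(\log c)$, on which every refutation has at least $c^w/2^{O(\sqrt{\log c})}$ steps.
\end{theorem}
\begin{proof}
Let $g$ be large. For $j\in\{0,\dots,g\}^V$, let $X_j=\{(v,i):i\le j_v\}$. Let $G(j)$ be the graph on the attributes with $j_v<g$ whose edges are those $uv\in E$ with $j_u+j_v<g$. In $G_g-X_j$, the remaining vertices of an attribute form a clique, and two such cliques are joined exactly when their attributes are adjacent in $G(j)$. So the components of $G_g-X_j$ correspond to those of $G(j)$. By the Staircase Lemma, we may apply the Seymour--Thomas theorem with $k=\lceil gw\rceil$. For every $j$ with $|j|<gw$ we obtain a component $W(j)$ of $G(j)$, and $j\le j'$ implies $W(j')\subseteq W(j)$. Fix an attribute $a_0\in W(0)$.

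\emph{The instance.} A value consists of $g$ digits. Each digit has $g$ \emph{padding} bits and $n$ \emph{flag} bits, so $L=g(g+n)$. Let $\varphi(u,v,i)$ be flag number $v$ in digit $i$ of $x_u$. We impose \emph{link} constraints
\[
\varphi(u,v,i)=\varphi(v,u,g+1-i)\qquad(uv\in E,\ 1\le i\le g),
\]
and, for each attribute $u$, a \emph{parity} constraint: the sum of $\varphi(u,v,i)$ over all neighbors $v$ and all $i$ is odd if $u=a_0$ and even otherwise. The links pair up all flags in these sums, so no point satisfies every constraint.

For each link constraint, $\cB$ contains all boxes that fix exactly the first $i$ digits of $x_u$ and the first $g+1-i$ digits of $x_v$ in a way that violates it. For each parity constraint, $\cB$ contains all boxes that fix exactly $x_u$ in a way that violates it. Assign each box to a relation whose attributes include its support, and let each relation consist of the tuples that avoid its assigned boxes. Then $\cB$ is an index, $Z=0$, and $c\le|\cB|\le2^{g^2+O(g)}$.

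\emph{Moving the defect.} Fix a setting $r$ of all padding bits. A point \emph{has defect $a$} if its padding is $r$ and the only constraint it violates is the parity constraint of $a$. The point with padding $r$ and all flags zero has defect $a_0$. For a box $b$, let $j(b)_v=\lceil|b_v|/(g+n)\rceil$ be the number of digits that $b_v$ touches. Call $b$ \emph{good} if $|j(b)|<gw$ and $b$ contains a point with defect in $W(j(b))$. The box $\Omega$ is good.

A good box $b$ contains a point with defect $a$ for \emph{every} $a\in W(j(b))$. To see this, write $j=j(b)$, let $x\in b$ have defect $u$, and let $uv$ be an edge of $G(j)$. For $i=j_u+1$ we have $g+1-i>j_v$. Thus $b$ fixes neither $\varphi(u,v,i)$ nor $\varphi(v,u,g+1-i)$. Flipping both flags keeps the point in $b$, preserves all links, and moves the defect from $u$ to $v$. The claim follows because $W(j)$ is connected.

No box of $\cB$ is good. A link box contains no point with a defect. A parity box of $u$ can contain only points with defect $u$, but it has $j(b)_u=g$, so $u\notin W(j(b))$.

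\emph{Finding a long box.} Consider any refutation. Let $b$ be a good box in it with $|j(b)|<gw-1$. It is the resolvent of two earlier boxes $b'$ and $b''$. Let $j^+$ be the entrywise maximum of $j(b')$ and $j(b'')$. By the definition of a resolvent, $j^+\ge j(b)$ and $|j^+|\le|j(b)|+1<gw$. Since $W(j^+)\subseteq W(j(b))$, the box $b$ contains a point with defect in $W(j^+)$. This point lies in $b'$ or $b''$, and $W(j^+)$ is contained in both $W(j(b'))$ and $W(j(b''))$. So one of $b'$ and $b''$ is good. Walking backwards from $\Omega$, we must therefore reach a good box $b$ with $|j(b)|\ge gw-1$. Being good, this box is a resolvent.

\emph{Counting.} Such a box fixes at least $gw-1-n$ digits completely, and their padding agrees with $r$. A given box can thus arise for at most a $2^{-g(gw-1-n)}$ fraction of the settings $r$. Every setting gives rise to some box, so the refutation has at least $2^{wg^2-(n+1)g}$ steps.

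Comparing this number with Theorem~\ref{upper} shows that $\log_2c\ge g^2-O(g)$. Hence $\log_2c=g^2\pm O(g)$, which gives $L=O(\log c)$ and the stated bound.
\end{proof}

\subsection{Lower Bound for Monotone Circuits}

The next theorem shows that Proposition~\ref{circuit} is also optimal. It applies to any method that evaluates $P_\cA$ by a fixed sequence of additions and multiplications without cancellation, whether or not it works with boxes.

\begin{theorem}\label{monlower}
For every graph $G$ with $\fmw(G)=w$, there are sets $\cA$ of $M$ legal boxes, with $M$ arbitrarily large and $L=O(\log M)$, such that every monotone circuit for $P_\cA$ has size $\Omega((M/\log M)^w)$.
\end{theorem}
\begin{proof}
The set $\cA$ is a union of \emph{families}, each of which partitions the space. Family $v$ consists of the boxes that fix exactly $x_v$. For each edge $uv$ with $u<v$ and each $1\le i\le L$, family $(uv,i)$ consists of the boxes that fix exactly the first $i$ bits of $x_u$ and the first $L+1-i$ bits of $x_v$. Thus $2^L\le M=O(L2^L)$. The polynomial $P_\cA$ has one monomial for each point, and that monomial has one variable from each family. If $w=1$, the bound follows from the number of variables, so assume $w>1$.

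A \emph{parse tree} of a circuit is obtained by unfolding it into a formula and keeping one input of each addition and both inputs of each multiplication. Nothing cancels in a monotone circuit, so the monomials of $P_\cA$ are exactly those of the nonzero parse trees. Choose a parse tree for each point $x$. Its leaves from the families $v\in V$, together with their lowest common ancestors, form a hierarchy whose internal nodes are multiplications. Some such node $A$ has $\tau(F_A)\ge w$. Charge $x$ to the corresponding gate. This splits the monomial of $x$ into three \emph{factors}, which come from the left subtree, the right subtree, and the rest of the parse tree.

Let $X$ be the set of points charged to one gate, and let $x,x'\in X$. Replacing one factor of $x$ with the corresponding factor of $x'$ gives the monomial of another parse tree, and hence the monomial of a point. It follows that each family occurs in the same factor for all points of $X$. In particular, they all have the same edge set $F_A$.

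Let $j_v$ be the length of the longest common prefix of the values $x_v$ for $x\in X$. Take $uv\in F_A$ with $u<v$, and take $1\le i\le L$. Families $u$ and $v$ occur in different factors, so family $(uv,i)$ is in a different factor from at least one of them. Suppose it is in a different factor from family $u$. The replacement of its factor yields a point whose value at $u$ is $x_u$ and begins with the first $i$ bits of $x'_u$. As $x$ and $x'$ were arbitrary, $j_u\ge i$. In the other case, $j_v\ge L+1-i$. Either $j_u=L$, or we may take $i=j_u+1$, and in both cases $j_u+j_v\ge L$.

Thus $j/L$ covers $F_A$, so $|j|\ge Lw$ and $|X|\le2^{nL-Lw}$. All $2^{nL}$ points are charged, so there are at least $2^{Lw}$ gates.
\end{proof}

\section{Particular Queries}\label{particular}

We now compute the width in several cases. A \emph{block} of a graph is a maximal connected subgraph that has no cut vertex of its own.

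\begin{proposition}\label{blocks}
Passing to a subgraph does not increase $\fmw$. Moreover, $\fmw(G)$ is the largest fractional matching width of a block of $G$.
\end{proposition}
\begin{proof}
Restricting a hierarchy to the vertices of a subgraph only shrinks the sets $F_A$. This proves the first statement and one direction of the second. For the other direction, hierarchies of disjoint graphs can be joined under a new root. By induction, it remains to combine two graphs $G_1$ and $G_2$ that share a single vertex $v$.

Moving the root of a hierarchy to any edge of the underlying unrooted tree preserves the width. Indeed, the three-way splits at the other internal nodes do not change, and the edge set of the root is contained in that of any internal child. (If there is no internal child, the width is $1$.) So we may assume that $v$ is a child of the root in the hierarchy of $G_2$. Substitute this hierarchy for the leaf $v$ in the hierarchy of $G_1$. At the former root of $G_2$, every edge of $F_A$ contains $v$, so $\tau(F_A)\le1$. At every other internal node, $F_A$ is unchanged.
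\end{proof}

\begin{proposition}\label{values}
Every graph on $n\ge2$ vertices has $\fmw(G)\le\min(\tw(G)+1,\,n/2)$. A clique on $r\ge2$ vertices has width $r/2$, and a cycle of length at least $4$ has width $2$.
\end{proposition}
\begin{proof}
The vector with all entries $1/2$ covers every edge set. The treewidth bound is the case $g=1$ of the Staircase Lemma, because $G_1=G$.

For a clique with $r\ge3$, take a lowest node $A$ with more than $r/2$ leaves. Its three parts have at most $r/2$ vertices each, so every vertex has degree at least $r/2$ in $F_A$. By Dirac's theorem, $F_A$ contains a Hamiltonian cycle. Adding the cover inequalities along this cycle gives $\tau(F_A)\ge r/2$.

For a cycle $v_1,\dots,v_r$, use the hierarchy with internal nodes $\{v_1,\dots,v_i\}$ for $2\le i\le r$. The edge set of such a node is covered by $v_1$ and $v_i$. Conversely, every hierarchy has a node $A$ with exactly two leaves. If $r\ge4$, these two vertices can be matched to distinct neighbors outside $A$, so $\tau(F_A)\ge2$.
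\end{proof}

These propositions give the table in the introduction. They also classify the queries with exponent below $2$. The width is $1$ for forests, it is $3/2$ for the other graphs in which every cycle is a triangle, and it is at least $2$ for all remaining graphs.

\begin{proposition}\label{twtight}
For every $k\ge2$, some graph of treewidth $k$ has fractional matching width $k+1$.
\end{proposition}
\begin{proof}
Start with a clique of $k+1$ \emph{core} vertices, and give each pair of them $4k+3$ new common neighbors of degree $2$. This graph has treewidth $k$, so its width is at most $k+1$. Suppose that some hierarchy has smaller width.

At an internal node $A$, a half-integral minimum cover has at most $2k+1$ nonzero entries. It also has an entry below $1$ at some core vertex. Call such core vertices \emph{free}. A free vertex lies in the same one of the three parts as each of its neighbors with entry $0$. Every two core vertices have a common neighbor with entry $0$. Hence one part contains all free vertices and has at least two elements. We say that $A$ \emph{marks} this part.

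The root marks one of its children. Suppose that $D$ marks its child $A$, which must then be internal. If $A$ marked $V\setminus A$, there would be a vertex in $A$ that is free for $D$ and a vertex outside $A$ that is free for $A$. Among their $4k+3$ new common neighbors, one has entry $0$ in both covers. It would lie both inside and outside $A$. So $A$ also marks one of its children, and the descent continues forever, which is impossible.
\end{proof}

The index in Theorem~\ref{reslower} was chosen together with the relations. For cyclic queries over binary relations, no other index helps.

\begin{theorem}\label{anyindex}
If every relation has at most two attributes and $G$ contains a cycle, then Theorem~\ref{reslower} holds with $\cB$ equal to the set of all gap boxes of the relations.
\end{theorem}
\begin{proof}
Here $w>1$. By Proposition~\ref{blocks}, some block $H$ has width $w$, and every vertex of $H$ has at least two neighbors in $H$. Build the instance of Theorem~\ref{reslower} on $H$, leaving the other attributes unconstrained. In the argument, give those attributes fixed values and ignore them in $j(b)$. Enlarging the index to all gap boxes cannot increase $c$. So the proof goes through once we show that no gap box is good.

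Suppose that a gap box $b$ of a relation $R$ is good. For every $a\in W(j(b))$, the box contains a point that violates only the parity constraint of $a$. The projection of this point is not in $R$, so $a$ is an attribute of $R$. But $a$ has a neighbor $a'$ in $H$ that is not an attribute of $R$. Then $j(b)_{a'}=0$ and $j(b)_a<g$, so $a'\in W(j(b))$, a contradiction.
\end{proof}

\section{Klee's Measure Problem}

The circuit also computes volumes. For complete $G$, the following bound agrees with those of~\cite{OY91,Cha13} up to logarithmic factors.

\begin{theorem}
Consider $M$ axis-parallel boxes in $[0,1]^n$, each of which spans all of $[0,1]$ in the coordinates outside some clique of $G$. The volume of their union can be computed with $M^{\fmw(G)}\log^{O(1)}M$ arithmetic operations and comparisons.
\end{theorem}
\begin{proof}
The endpoints divide each axis into at most $2M+1$ intervals. Number these in order with $L=O(\log M)$ bits, adding intervals of length zero as needed. Each input box becomes a union of $\tO(1)$ legal boxes. Weight each $A$-assignment by the product of the lengths of its intervals. Identities \eqref{recurrence} and~\eqref{product} hold term by term, so they remain true with these weights. In~\eqref{leaf}, the constant becomes the total length of the intervals whose numbers extend $\Delta_v$. At $y=0$, the circuit now evaluates to the uncovered volume.
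\end{proof}

\section{Conclusion}

Fractional matching width is the exact exponent of geometric resolution for every join query, and one deterministic algorithm attains it without knowing the certificate. Several questions remain. The factor $2^{O(\sqrt{\log c})}$ in Theorem~\ref{reslower} may be removable, as it is for cliques~\cite{ANRR16}. We do not know whether the same exponent is necessary for ordinary resolution on the bits of the attributes, where clauses need not describe prefixes. It would also be useful to find the exact exponents for restricted indexes, such as B-trees that share one attribute order.

\begin{thebibliography}{ANRR16}

\bibitem[ABS21]{ABS21} K.~Alway, E.~Blais, and S.~Salihoglu. Box covers and domain orderings for beyond worst-case join processing. In \emph{Proc.\ ICDT}, 3:1--3:23, 2021.

\bibitem[ANRR16]{ANRR16} M.~Abo Khamis, H.~Q. Ngo, C.~R\'e, and A.~Rudra. Joins via geometric resolutions: Worst case and beyond. \emph{ACM Trans.\ Database Syst.}, 41(4), 2016. arXiv:1404.0703.

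\bibitem[BK08]{BK08} J.~Barbay and C.~Kenyon. Alternation and redundancy analysis of the intersection problem. \emph{ACM Trans.\ Algorithms}, 4(1), 2008.

\bibitem[BS83]{BS83} W.~Baur and V.~Strassen. The complexity of partial derivatives. \emph{Theoret.\ Comput.\ Sci.}, 22:317--330, 1983.

\bibitem[Cha13]{Cha13} T.~M. Chan. Klee's measure problem made easy. In \emph{Proc.\ FOCS}, 2013.

\bibitem[Cla95]{Cla95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J.~ACM}, 42(2):488--499, 1995.

\bibitem[DLM00]{DLM00} E.~D. Demaine, A.~L\'opez-Ortiz, and J.~I. Munro. Adaptive set intersections, unions, and differences. In \emph{Proc.\ SODA}, 2000.

\bibitem[FK26]{FK26} S.~Frisk and P.~Koutris. Conjunctive queries with negation: Beyond signed-acyclicity. arXiv:2610.03982, 2026.

\bibitem[GK23]{GK23} E.~Gorbachev and M.~K\"unnemann. Combinatorial designs meet hypercliques: Higher lower bounds for Klee's measure problem and related problems in dimensions $d\ge4$. In \emph{Proc.\ SoCG}, 36:1--36:14, 2023.

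\bibitem[GTT20]{GTT20} N.~Galesi, N.~Talebanfard, and J.~Tor\'an. Cops-robber games and the resolution of Tseitin formulas. \emph{ACM Trans.\ Comput.\ Theory}, 12(2), 2020.

\bibitem[Hak85]{Hak85} A.~Haken. The intractability of resolution. \emph{Theoret.\ Comput.\ Sci.}, 39:297--308, 1985.

\bibitem[JS82]{JS82} M.~Jerrum and M.~Snir. Some exact complexity results for straight-line computations over semirings. \emph{J.~ACM}, 29(3):874--897, 1982.

\bibitem[JST15]{JST15} J.~Jeong, S.~H. S\ae ther, and J.~A. Telle. Maximum matching width: New characterizations and a fast algorithm for dominating set. arXiv:1507.02384, 2015.

\bibitem[KPR20]{KPR20} B.~Komarath, A.~Pandey, and C.~S. Rahul. Graph homomorphism polynomials: Algorithms and complexity. arXiv:2011.04778, 2020.

\bibitem[K\"un22]{Kun22} M.~K\"unnemann. A tight (non-combinatorial) conditional lower bound for Klee's measure problem in 3D. In \emph{Proc.\ FOCS}, 555--566, 2022.

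\bibitem[NNRR14]{NNRR14} H.~Q. Ngo, D.~T. Nguyen, C.~R\'e, and A.~Rudra. Beyond worst-case analysis for joins with Minesweeper. In \emph{Proc.\ PODS}, 2014. arXiv:1302.0914.

\bibitem[NT74]{NT74} G.~L. Nemhauser and L.~E. Trotter. Properties of vertex packing and independence system polyhedra. \emph{Math.\ Programming}, 6:48--61, 1974.

\bibitem[OY91]{OY91} M.~H. Overmars and C.-K. Yap. New upper bounds in Klee's measure problem. \emph{SIAM J.~Comput.}, 20(6):1034--1045, 1991.

\bibitem[ST93]{ST93} P.~D. Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J.~Combin.\ Theory Ser.~B}, 58(1):22--33, 1993.

\bibitem[Tse68]{Tse68} G.~S. Tseitin. On the complexity of derivation in propositional calculus. In \emph{Studies in Constructive Mathematics and Mathematical Logic, Part II}, 1968.

\bibitem[Vat12]{Vat12} M.~Vatshelle. \emph{New Width Parameters of Graphs}. PhD thesis, University of Bergen, 2012.

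\end{thebibliography}

\end{document}
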